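\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\lust}{l.u.st}
\DeclareMathOperator*{\Ave}{Ave}
\title{A short construction of subspaces\\ without local unconditional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Komorowski and
Tomczak-Jaegermann that a Banach space of finite cotype with an
unconditional basis contains either $l_2$ or a subspace which has a
Schauder basis and fails local unconditional structure. The subspace is
cut out of three disjointly supported sequences by a single linear
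equation at each index.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the main result of
R.~Komorowski and N.~Tomczak-Jaegermann in [K-T.1] (Theorem 3.1 there; a
gap in its proof was repaired in [K-T.2]). It says that a Banach space
$X$ of finite cotype, with an unconditional basis and with no copy of
$l_2$, has a subspace with a Schauder basis and without local
unconditional structure. Together with [G] and [G-M], it shows that
$l_2$ is, up to isomorphism, the only homogeneous Banach space.

The proof has three steps. To three disjointly supported sequences we
attach the space of those linear combinations whose three coefficients
add up to zero at each index. If this space has good local unconditional
structure, then a quadratic identity colours the indices with three
colours so that, on the $i$-th colour, the $i$-th sequence is dominated
by the other two. Next, such colourings force a subsymmetric sequence
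whose finite pieces occur disjointly in $X$ to occur in $X$ as a whole.
Finally, we use this twice: for a spreading model of $X$, and then for
$l_2$.

Besides Khintchine's inequality and K\"onig's lemma, the proof quotes
only the existence of spreading models and Maurey's lattice version of
Khintchine's inequality. Both are also used in the corrected original
proof. We do not need its block diagonal operator, its factorization
through $q$-concave lattices, its systems of nested partitions,
Lozanovskii's theorem or averaging projections. In particular, the
technical Theorem 2.1 of [K-T.1] is bypassed and is not reproved.

Several ideas come from earlier work. Testing local unconditional
structure by rank one operators on two-dimensional blocks goes back to
W.~B.~Johnson, J.~Lindenstrauss and G.~Schechtman [J-L-S], T.~Ketonen
[Ke] and A.~Borzyszkowski [B]. P.~G.~Casazza and N.~J.~Kalton
([C-K], Lemma 3.2) avoid cotype in such arguments by applying
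Khintchine's inequality to vectors and to functionals, and we do the
same. Weighted sequences, tested first on finite sets and then on
selections of one point from each set, are the central device of
[K-T.1]. Comparison with a spreading model, by a compactness argument
and a dichotomy on domination, is due to B.~Maurey and
N.~Tomczak-Jaegermann ([K-T.2], Proposition I); our Theorem~\ref{main}
is a variant of their result. What we believe to be new is the colouring
criterion, the short deduction of Theorem~\ref{main} from it, and the
use of coprime periods in Lemma~\ref{periods}. That lemma reduces the
subsymmetric case, treated separately in [K-T.2], to a second
application of the same theorem. Our comparison is with [K-T.1] and
[K-T.2]; we did not have access to the expository accounts [M] and [T].

The colouring criterion is proved in Section 1 and the general
construction is in Section 2. The theorem follows in Section 3. In
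Section 4 we show that a reader willing to quote Krivine's theorem can
replace Section 3 by a few lines and drop the cotype assumption.

\section{Notation and a colouring criterion}

Our terminology follows [L-T.1] and [L-T.2]. Scalars may be real or
complex. A basis is 1-unconditional if multiplying the coordinates of a
vector by scalars of modulus at most 1 does not increase its norm. Every
unconditional basis has this property for some equivalent norm.

For a Banach space $Y$, let $\lust(Y)$ be the infimum of those $\la$ for
which the inclusion of each finite-dimensional $Y_0\subset Y$ factors as
$SR$, with $R:Y_0\to F$, $S:F\to Y$, $\|R\|\,\|S\|\le\la$, and $F$ a
space with a 1-unconditional basis. Local unconditional structure means
that $\lust(Y)<\infty$. This property is invariant under isomorphisms.
If $Y_0$ is the range of a norm one projection on $Y$, then composing
$S$ with that projection gives $\lust(Y_0)\le\lust(Y)$.

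In this section and the next, $X$ has a fixed normalized 1-unconditional
basis. A \emph{tail} of $X$ is the closed span of all basis vectors after
the first $N$, for some $N$. A family of vectors is \emph{disjoint} if
they are nonzero and have finite, pairwise disjoint supports. Such a
family is a 1-unconditional basis of its closed span. For a family
$x=\{x_k\}_{k\in K}$ and a finitely supported scalar sequence $a$ on
$K$, we write
\[
x(a)=\sum_k a_kx_k .
\]

A \emph{triple} consists of three families $x^1,x^2,x^3$, indexed by the
same finite set $K$, whose $3|K|$ vectors are disjoint. We associate
with it the space
\[
Y(x^1,x^2,x^3)=\{x^1(a^1)+x^2(a^2)+x^3(a^3)\mid a^1+a^2+a^3=0\}.
\]
This is a sum of $|K|$ two-dimensional subspaces with disjoint supports,
one for each $k\in K$. An \emph{$L$-colouring} of the triple assigns to
each $k\in K$ one of the colours $1,2,3$ in such a way that
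\begin{equation}\label{colour}
\|x^i(a)\|\le L\sum_{j\ne i}\|x^j(a)\|
\end{equation}
whenever $a$ is supported on points of colour $i$.

\begin{prop}\label{criterion}
If $\lust(Y(x^1,x^2,x^3))<\la$, then the triple $(x^1,x^2,x^3)$ has a
$5\la$-colouring.
\end{prop}

The colours come from the following inequality.

\begin{lemma}\label{heron}
If $s_1+s_2+s_3=0$ and $t_1+t_2+t_3=0$, then
\[
|s_1t_2-s_2t_1|\le|s_1t_1|+|s_2t_2|+|s_3t_3|.
\]
\end{lemma}

\begin{proof}
Put $c_i=s_it_i$. Then $s_1t_2+s_2t_1=c_3-c_1-c_2$, so
\begin{align*}
(s_1t_2-s_2t_1)^2&=(c_3-c_1-c_2)^2-4c_1c_2\\
&=c_1^2+c_2^2+c_3^2-2c_1c_2-2c_1c_3-2c_2c_3 .
\end{align*}
The last expression has modulus at most $(|c_1|+|c_2|+|c_3|)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Write $Y=Y(x^1,x^2,x^3)$ and factor its identity as $SR$, with
$\|R\|\,\|S\|\le\la$, through a space with a 1-unconditional basis
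$\{\phi_n\}$. Let $y_n=S\phi_n$ and $y_n^*=R^*\phi_n^*$. For $y\in Y$
and $y^*\in Y^*$ we have $y^*(y)=\sum_ny_n^*(y)\,y^*(y_n)$ and, by
unconditionality,
\[
B(y,y^*):=\sum_n|y_n^*(y)\,y^*(y_n)|\le\la\|y\|\,\|y^*\|.
\]
The Cauchy--Schwarz inequality and Khintchine's inequality (with
constant $\sqrt3$) give, for any scalars $\alpha_k,\beta_k$,
\[
\sum_k|\alpha_k\beta_k|\le
3\Ave_{\ep_k=\pm1}\Bigl|\sum_k\ep_k\alpha_k\Bigr|\,
\Ave_{\eta_k=\pm1}\Bigl|\sum_k\eta_k\beta_k\Bigr|.
\]
Given finitely many $z_k\in Y$ and $z_k^*\in Y^*$, apply this to
$\alpha_k=y_n^*(z_k)$ and $\beta_k=z_k^*(y_n)$, and sum over $n$. We get
\begin{equation}\label{kh}
\begin{split}
\sum_kB(z_k,z_k^*)
&\le3\Ave_{\ep,\eta}B\Bigl(\sum_k\ep_kz_k,\sum_k\eta_kz_k^*\Bigr)\\
&\le3\la\max_\ep\Bigl\|\sum_k\ep_kz_k\Bigr\|\,
\max_\eta\Bigl\|\sum_k\eta_kz_k^*\Bigr\|.
\end{split}
\end{equation}

Let $\xi_k^i\in Y^*$ be the functional which gives the coefficient of
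$x_k^i$, and consider the vectors
\[
v_k^1=x_k^2-x_k^3,\qquad v_k^2=x_k^3-x_k^1,\qquad v_k^3=x_k^1-x_k^2
\]
of $Y$. Both $\sum_iv_k^i$ and $\sum_i\xi_k^i$ are zero. So
Lemma~\ref{heron} applies to $s_i=y_n^*(v_k^i)$ and $t_i=\xi_k^i(y_n)$,
and summation over $n$ gives
\[
2=\xi_k^2(v_k^1)-\xi_k^1(v_k^2)\le\sum_{i=1}^3B(v_k^i,\xi_k^i).
\]
We give $k$ a colour $i$ for which $B(v_k^i,\xi_k^i)\ge2/3$.

Let $a$ be supported on points of colour $i$. Choose a norm one
functional $x^*\in X^*$ with $x^*(x^i(a))=\|x^i(a)\|$, and put
$\gamma_k=x^*(x_k^i)$. The vectors of the triple are 1-unconditional.
Hence, for all choices of signs,
\[
\Bigl\|\sum_k\eta_k\gamma_k\xi_k^i\Bigr\|\le1
\qquad\text{and}\qquad
\Bigl\|\sum_k\ep_ka_kv_k^i\Bigr\|\le\sum_{j\ne i}\|x^j(a)\|.
\]
Now (\ref{kh}) yields
\[
\|x^i(a)\|\le\sum_k|a_k\gamma_k|
\le\frac32\sum_kB(a_kv_k^i,\gamma_k\xi_k^i)
\le\frac92\la\sum_{j\ne i}\|x^j(a)\|.\qedhere
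\]
\end{proof}

\section{General construction from triples}

Let $E$ have a normalized 1-subsymmetric basis $\{u_j\}$, that is, a
1-unconditional basis which is isometrically equivalent to each of its
subsequences. Put $|a|_E=\|\sum_ja_ju_j\|$, and note that
$|a|_E\ge\max_j|a_j|$. From now on all families are indexed by subsets
of $\NN$. A finite disjoint family $f$ in $X$ is a \emph{$D$-copy} if
\[
|a|_E\le\|f(a)\|\le D|a|_E
\]
for all $a$ supported on its index set. We say that $E$ is
\emph{disjointly finitely representable} in $X$ if, for some $D\ge1$,
there are $D$-copies of every finite cardinality.

\begin{thm}\label{main}
Let $X$ have a 1-unconditional basis, and let $E$ be disjointly finitely
representable in $X$. Then either some disjoint sequence in $X$ is
equivalent to $\{u_j\}$, or $X$ has a subspace $Y$ which fails local
unconditional structure and has both a Schauder basis and an
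unconditional decomposition into two-dimensional spaces.
\end{thm}

\begin{proof}
Assume that no disjoint sequence is equivalent to $\{u_j\}$. At most $N$
members of a disjoint family meet the first $N$ coordinates. Deleting
them from a long $D$-copy and using subsymmetry, we see that each tail
contains $D$-copies indexed by any given finite set. Thus each tail
satisfies the same assumptions as $X$.

\medskip\noindent
{\bf Claim.} \emph{For every $L\ge1$, some triple in $X$ has no
$L$-colouring.}

\medskip
Granting this, apply it in successive tails. By
Proposition~\ref{criterion} we obtain triples with mutually disjoint
supports whose associated spaces $Y_n$ satisfy $\lust(Y_n)\ge n$. Let
$Y$ be the closed span of the $Y_n$. Each $Y_n$ is 1-complemented in $Y$
by a coordinate projection, so $\lust(Y)=\infty$. Moreover, $Y$ is
spanned by two-dimensional spaces with disjoint supports. These form an
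unconditional decomposition, and their Auerbach bases, listed one after
another, form a Schauder basis of $Y$.

To prove the Claim, suppose that every triple has an $L$-colouring.
Define $\de$ by
\[
2LD\de=1/2 .
\]
We shall choose successive finite intervals $A_1,A_2,\ldots$ of $\NN$,
called \emph{rows}, and vectors $e_k,f_k$ for $k\in\bigcup_mA_m$. The
rows are built one at a time. First we choose $A_m$ and a disjoint family
$\{e_k\}_{k\in A_m}$, as specified below, and then a $D$-copy
$\{f_k\}_{k\in A_m}$. Each of these families is taken in a tail beyond
all vectors chosen before it. Put $h_k=e_k+f_k$, and note that
$\|e(a)\|+\|f(a)\|\le2\|h(a)\|$.

It suffices to find $c,C>0$ such that for every $n$ there are
$k_1\in A_1,\ldots,k_n\in A_n$ with
\begin{equation}\label{goal}
c|a|_E\le\|h(a)\|\le C|a|_E
\qquad\text{for $a$ supported on }\{k_1,\ldots,k_n\}.
\end{equation}
Indeed, the tuples satisfying (\ref{goal}) then form an infinite,
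finitely branching tree. By K\"onig's lemma it has an infinite branch,
and the disjoint sequence $\{h_{k_m}\}_m$ is equivalent to $\{u_j\}$,
contrary to our assumption.

Once the rows are chosen and $n$ is given, we restrict $e$ and $f$ to
$K=A_1\cup\dots\cup A_n$, and take a $D$-copy $g=\{g_k\}_{k\in K}$ in a
tail beyond them. There are two cases.

\medskip\noindent
{\bf Case (i).} \emph{There is $M$ such that $\|x(a)\|\le M|a|_E$ for
all finite disjoint families $x$ in the unit ball of $X$ and all $a$.}

\smallskip
The basis of each tail is dominated by $\{u_j\}$ but is not equivalent
to it. So we can take the $e_k$ to be basis vectors such that, for each
$m$,
\begin{equation}\label{small}
\|e(a)\|<\de^2|a|_E\qquad\text{for some $a$ supported on }A_m .
\end{equation}
Fix an $L$-colouring of $(e,\de f,\de^2g)$. No point $k$ has colour 1,
since (\ref{colour}) would give
\[
1=\|e_k\|\le L(\de D+\de^2D)\le1/2 .
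\]
No row consists only of points of colour 2, since for $a$ as in
(\ref{small}) we would get
\[
\de|a|_E\le\de\|f(a)\|\le L(\de^2+\de^2D)|a|_E\le(\de/2)|a|_E .
\]
Hence for each $m\le n$ there is $k_m\in A_m$ of colour 3. For $a$
supported on these points,
\[
\de^2|a|_E\le\de^2\|g(a)\|\le L(\|e(a)\|+\de\|f(a)\|)\le2L\|h(a)\|.
\]
Also $\|h(a)\|\le(1+D)M|a|_E$, because $\|h_k\|\le1+D$. This proves
(\ref{goal}).

\medskip\noindent
{\bf Case (ii).} \emph{There is no such $M$.}

\smallskip
Then no tail has such a constant either: if $M$ worked for the tail
after the first $N$ coordinates, then $M+N$ would work for $X$. After
scaling, we can therefore choose the $e_k$ so that, for each $m$, we
have $\|e_k\|\le2^{-m}\de$ for $k\in A_m$, and
\begin{equation}\label{large}
\|e(a)\|>4LD|a|_E\qquad\text{for some $a$ supported on }A_m .
\end{equation}
Fix $L$-colourings of the two triples $(e,f,\de g)$ and $(e,\de f,g)$.
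In either colouring, if $a$ is supported on points of colour 1 in a
single row, then $\|e(a)\|\le2LD|a|_E$. By (\ref{large}) and the
triangle inequality, the two sets of colour 1 cannot together cover a
row. For each $m\le n$ pick $k_m\in A_m$ outside both of them.

Since $L(\de+\de D)\le1/2$, applying (\ref{colour}) to a single point
rules out colour 2 in the first colouring and colour 3 in the second. So
each $k_m$ has colour 3 in the first and colour 2 in the second. Let $a$
be supported on $\{k_1,\ldots,k_n\}$. Then
\[
\|e(a)\|\le\sum_m2^{-m}\de|a_{k_m}|\le\de|a|_E ,
\]
and the two colourings give, respectively,
\begin{gather*}
\de|a|_E\le\de\|g(a)\|\le L(\|e(a)\|+\|f(a)\|)\le2L\|h(a)\|,\\
\de\|f(a)\|\le L(\|e(a)\|+\|g(a)\|)\le2LD|a|_E .
\end{gather*}
Thus (\ref{goal}) holds with $c=\de/(2L)$ and $C=\de+2LD/\de$.
\end{proof}

\section{Subspaces of spaces of finite cotype}

We now come to the theorem of Komorowski and Tomczak-Jaegermann.

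\begin{thm}\label{KT}
Suppose that a Banach space $X$ has an unconditional basis and finite
cotype, and that $l_2$ does not embed isomorphically into $X$. Then some
subspace $Y$ of $X$ has a Schauder basis and fails local unconditional
structure. One can also arrange that $Y$ has an unconditional
decomposition into two-dimensional spaces.
\end{thm}

We use two classical facts. The first is the consequence of Ramsey's
theorem due to Brunel and Sucheston [B-S]. A normalized 1-unconditional
basis of $X$ has a subsequence $\{b_j\}$ such that the limit
\[
|a|_E=\lim_{n_1\to\infty,\ n_1<\dots<n_k}\Bigl\|\sum_{j=1}^ka_jb_{n_j}\Bigr\|
\]
exists for all scalars $a_1,\ldots,a_k$. The resulting space $E$, a
\emph{spreading model} of $X$, has a normalized 1-subsymmetric basis and
is disjointly finitely representable in $X$.

The second is Maurey's inequality ([L-T.2], 1.d.6 together with 1.f.7).
In a space of finite cotype with a 1-unconditional basis there is a
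constant $C$ such that, for every finite family $\{x_k\}$,
\begin{equation}\label{maurey}
C^{-1}\Bigl\|\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}\Bigr\|
\le\Ave_{\ep_k=\pm1}\Bigl\|\sum_k\ep_kx_k\Bigr\|
\le C\Bigl\|\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}\Bigr\|,
\end{equation}
where the square function is computed coordinatewise.

The next lemma modifies L.~Tzafriri's Rademacher vectors [Tz] so that
all of them together are unconditional. It exploits approximate
invariance under shifts, an idea familiar from H.~Lemberg's proof [Le]
of Krivine's theorem.

\begin{lemma}\label{periods}
Let $E$ have finite cotype and a normalized 1-subsymmetric basis
$\{u_j\}$. Then $E$ contains an unconditional basic sequence
$\{w_{m,k}\mid 1\le k\le m<\infty\}$ such that the families
$\{w_{m,k}\}_{k\le m}$ are equivalent to the unit vector bases of
$l_2^m$, with constants independent of $m$.
\end{lemma}

\begin{proof}
Put $\sigma(n)=\|u_1+\dots+u_n\|$. Finite cotype implies
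$\sigma(n)\to\infty$.

Fix $m$. Take distinct odd primes $q_1,\ldots,q_m$ with
$\sum_k1/q_k\le1/2$, and let $Q$ be their product. Let $t_k$ be the
$q_k$-periodic function on $\ZZ$ whose values on one period are
$0,1,-1,\ldots,1,-1$. Choose $n$ with $\sigma(n)\ge2^mQ$ and an interval
$J$ of length $nQ$, beyond the intervals used for smaller $m$. Set
\[
w_{m,k}=\frac1{\sigma(nQ)}\sum_{j\in J}t_k(j)u_j,\qquad k=1,\ldots,m .
\]

Let $t$ be a linear combination of $t_1,\ldots,t_m$, and let $y$ be a
finitely supported vector vanishing on $J$. For $0\le\tau<Q$ put
\[
x_\tau=y+\sum_{j\in J}t(j+\tau)u_j .
\]
Delete the last $\tau$ coordinates in $J$ from $x_\tau$, and the first
$\tau$ coordinates in $J$ from $x_0$. The two remaining vectors have the
same nonzero coefficients in the same order, hence the same norm. So
$\|x_\tau\|\le\|x_0\|+Q\max|t|$. Since $|t|$ attains its maximum at
least $n$ times on $J$, we also have $\sigma(n)\max|t|\le\|x_0\|$.
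Therefore
\[
\|x_\tau\|\le(1+2^{-m})\|x_0\|.
\]
Given $I\subset\{1,\ldots,m\}$, average $x_\tau$ over the multiples
$\tau$ of $\prod_{k\in I}q_k$ in $[0,Q)$. This leaves $t_k$ unchanged
for $k\in I$. It annihilates $t_k$ for $k\notin I$, because these $\tau$
are equidistributed modulo $q_k$ and $t_k$ has mean zero. Thus, in a
finite linear combination of all the $w$'s, deleting any of the terms
with first index $m$ multiplies the norm by at most $1+2^{-m}$. As
$\prod_m(1+2^{-m})<\infty$, the whole sequence is unconditional.

By unconditionality and (\ref{maurey}), $\|\sum_ka_kw_{m,k}\|$ is
equivalent, uniformly in $m$, to the norm of
$(\sum_k|a_kw_{m,k}|^2)^{1/2}$. The coordinates of this vector on $J$
are at most $\|a\|_2/\sigma(nQ)$. Equality holds wherever no $t_k$
vanishes, which is on at least half of $J$. Its norm therefore lies
between $\|a\|_2/2$ and $\|a\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KT}]
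Renorm $X$ so that its basis is 1-unconditional, and let $E$ be a
spreading model as above. By Theorem~\ref{main}, either the required
subspace exists or $E$ embeds into $X$. In the latter case $E$ has
finite cotype. Lemma~\ref{periods} and a renorming then give a space
$W$, isomorphic to a subspace of $X$, which has a 1-unconditional basis
and in which $l_2$ is disjointly finitely representable. Since $X$
contains no copy of $l_2$, neither does $W$. Theorem~\ref{main}, applied
to $W$ and $l_2$, now gives the required subspace.
\end{proof}

\section{A shortcut and some corollaries}

Krivine's theorem ([Kr]; see also [Le]) states that for every basic
sequence there is $1\le p\le\infty$ such that, for all $n$ and $\ep>0$,
some $n$ successive blocks of the sequence are $(1+\ep)$-equivalent to
the unit vector basis of $l_p^n$. It can take the place of both the
spreading model and Lemma~\ref{periods}. The closing remark of [K-T.2]
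already sketches a use of Krivine's theorem to obtain an unconditional
two-dimensional decomposition, and [C-K] quotes the result in that form
and without cotype. So we claim no novelty for the next statement, or
for the last sentence of Theorem~\ref{KT}.

\begin{thm}\label{nocotype}
Theorem~\ref{KT} holds without the assumption of finite cotype.
\end{thm}

\begin{proof}
Renorm $X$ so that its basis is 1-unconditional, and take $p$ from
Krivine's theorem. Read $l_p$ as $c_0$ if $p=\infty$. By
Theorem~\ref{main}, either the required subspace exists or $X$ contains
a copy of $l_p$. The spaces $l_2^n$ embed uniformly into
finite-dimensional $l_p$-spaces, by Khintchine's inequality if
$p<\infty$ and by a net in the dual ball if $p=\infty$. So in the latter
case $X$ contains a copy of $W=(\sum_n\oplus\,l_2^n)_p$. Then $W$
contains no copy of $l_2$, and Theorem~\ref{main} applies to $W$ and
$l_2$.
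\end{proof}

The consequences drawn in [K-T.1] follow in the usual way. Recall that
an infinite-dimensional space is homogeneous if it is isomorphic to all
of its infinite-dimensional closed subspaces.

\begin{cor}
Let $X$ be an infinite-dimensional Banach space.
\begin{description}
\item[(i)] Either $X$ contains a copy of $l_2$, or it has a subspace
with a Schauder basis and with no unconditional basis.
\item[(ii)] If all closed subspaces of $X$ have unconditional bases,
then each infinite-dimensional one contains a copy of $l_2$.
\item[(iii)] If $X$ is homogeneous and contains an infinite
unconditional basic sequence, then $X$ is isomorphic to $l_2$.
\end{description}
\end{cor}

\begin{proof}
For (i), take the closed span of a basic sequence in $X$. If it has no
unconditional basis, we are done. Otherwise apply
Theorem~\ref{nocotype} to it, recalling that an unconditional basis
implies local unconditional structure. Part (ii) is (i) applied to
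subspaces. In (iii), every infinite-dimensional closed subspace of $X$
has an unconditional basis. So $X$ contains a copy of $l_2$ by (ii), and
is isomorphic to it by homogeneity.
\end{proof}

\end{document}
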